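\documentclass[10pt,reqno]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\GS}{GS}
\newcommand{\K}{\mathcal K}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
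\newcommand{\dep}{\mathrel{\not\!\perp\!\!\!\perp}}

\title{Provably Correct Greedy Structure Learning\\ in Directed Graphical Models with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to recover the Markov equivalence class of a directed graph $G^\star$ on $n$ vertices, cycles allowed, from the conditional independence statements of a distribution that is Markov and faithful to it. Semnani and Robeva proved that the class is determined by every global minimizer of a score on partially ordered partitions, and conjectured that greedy search finds such a minimizer. We disprove this conjecture with a graph on eight vertices. We also show that no fixed set of moves with at most $2^n/(3n^6)$ neighbors per partition can repair it. We then strengthen their theorem. We give a score on linear orderings of the vertices which is computable in polynomial time and whose minimizers determine the class. From any ordering, a global minimizer is reached by at most $\binom n2$ adjacent transpositions, none of which increases the score. With this score, the conjectured statement also becomes true for the original moves. For graphs of bounded degree, a steepest descent finds the class in polynomial time. Finally, we prove that constructing a graph in the class is NP-hard.

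\medskip
\noindent\emph{Keywords:} causal discovery, directed cyclic graphs, Markov equivalence, greedy search, $d$-separation

\medskip
\noindent\emph{2020 Mathematics Subject Classification:} 62D20 (Primary), 62H22, 05C20, 68Q17 (Secondary)
\end{abstract}

\section{Introduction}

Many systems whose causal structure one would like to learn, from gene networks to markets, contain feedback. They are modeled by a directed graph $G^\star$ that may have cycles. Conditional independence identifies such a graph only up to \emph{Markov equivalence}, that is, up to graphs with the same $d$-separations. The basic task is therefore to find the equivalence class.

For acyclic graphs, this can be done by searching over orderings of the vertices \cite{TK}. The sparsest ordering identifies the class \cite{RU}, and greedy versions of the search are consistent \cite{SWU,LAR}, as a consequence of Chickering's proof of Meek's conjecture \cite{Ch}. For cyclic graphs, Markov equivalence was characterized by Richardson \cite{R97} and, in a simpler form, by Claassen and Mooij \cite{CM}. The class can be found by Richardson's constraint-based CCD algorithm \cite{R96}. Recent constraint-based work treats acyclic graphs \cite{SZU,FZU} and graphs equivalent to acyclic mixed graphs \cite{MS}.

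The work closest to ours is that of Semnani and Robeva \cite{SR}, who replace orderings by partially ordered partitions. Their main theorem \cite[Theorem 3.3]{SR} says that every global minimizer of their \emph{graphical score} determines the class of $G^\star$. Their bound on the time needed to evaluate this score is $O(n^22^n)$, and the correctness of their greedy search is left as a conjecture \cite[Conjecture 3.22]{SR}.

\begin{definition}
We identify a \emph{partially ordered partition} of the vertex set $V$ with a preorder $\preceq$ on $V$. Its \emph{blocks} are the classes of mutually related vertices. We write $\dn S=\{u: u\preceq v\text{ for some }v\in S\}$, and call $S$ a \emph{down-set} if $\dn S=S$. The \emph{ancestor preorder} of $G^\star$ relates $u$ to $v$ when $u$ is an ancestor of $v$. Its blocks are the \emph{strong components}.
\end{definition}

\begin{definition}
An \emph{ordering} is a list $\sigma=(\sigma_1,\dots,\sigma_n)$ of the vertices. Its \emph{prefixes} are the sets $\{\sigma_1,\dots,\sigma_i\}$, $0\le i\le n$. It is \emph{causal} if each strong component is an interval of $\sigma$ and all edges between different strong components point forward.
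\end{definition}

For example, for even $n\ge 8$ let $G_n$ be the graph on $\mathbb Z_n$ with the edges
\[
i\to i+2\quad\text{for all } i,\qquad i\to i+1\quad\text{for even } i .
\]
Its strong components are the set $X$ of even vertices and the set $Y$ of odd vertices. The causal orderings are those that list $X$ before $Y$.

We prove three things.
\begin{enumerate}
\item There is a score on orderings, computable in polynomial time, whose minimizers determine the class (Theorem~\ref{thm:min}). Greedy search by adjacent transpositions always finds a minimizer (Theorem~\ref{thm:greedy}), and a variant runs in polynomial time when degrees are bounded (Theorem~\ref{thm:steep}). Each minimizer also yields a global minimizer of the graphical score (Proposition~\ref{prop:GS}).
\item The conjecture of \cite{SR} is false for every $G_n$. The graphical score has the same defect for any fixed set of moves of subexponential size (Theorem~\ref{thm:false}). With our score in its place, the conjectured statement is true (Corollary~\ref{cor:moves}).
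\item The second step of \cite{SR}, which builds a graph in the class, is NP-hard even when the strong components are known (Theorem~\ref{thm:hard}).
\end{enumerate}
To our knowledge, the first item gives the first greedy score-based search with a correctness proof for cyclic graphs in the non-parametric setting.

Our assumptions are those of \cite{SR}. All variables are observed, and the conditional independence statements of the distribution are exactly the $d$-separations of $G^\star$. See \cite{Sp,BFPM} for structural equation models in which $d$-separation implies independence. A \emph{test} is a query about one such statement, and it is answered correctly in unit time.

\textbf{Organization.} Section~\ref{sec:char} characterizes Markov equivalence in a form suited to our search. Section~\ref{sec:class} defines the score, proves that it can be optimized greedily, and gives the counterexample. Section~\ref{sec:graph} treats the construction of an equivalent graph, and Section~\ref{sec:disc} lists open questions. Proofs of the supporting statements are in the appendices.

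\section{Characterization of Markov Equivalence by Saturated Separators}\label{sec:char}

Throughout, $G^\star=(V,E)$ has $n\ge2$ vertices and no loops. The sets $\an(S)$ and $\de(S)$ of ancestors and descendants of $S$ include $S$. The \emph{family} $\fa(v)$ consists of $v$ and its parents. A set $A$ is \emph{ancestral} if $\an(A)=A$. Its \emph{moral graph} $M_A$ is then the undirected graph on $A$ in which two vertices are adjacent when they lie in $\fa(v)$ for some $v\in A$.

A \emph{parent} of a strong component $K$ is a vertex outside $K$ with an edge into $K$. For ancestral $A$, a \emph{source} of $G^\star-A$ is a strong component outside $A$ whose parents all lie in $A$. Every vertex outside $A$ descends from such a source.

Let $e=\{a,c\}$ be a pair of distinct vertices. A set $Z\subseteq V$ \emph{separates} $e$, or is a \emph{separator} of $e$, if $a\ind c\mid Z\setminus e$. We use the moralization criterion \cite{LDLL}, which also holds for cyclic graphs \cite{Sp}:
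\begin{quote}
$Z$ separates $e$ if and only if every path from $a$ to $c$ in $M_{\an(Z\cup e)}$ has an inner vertex in $Z$.
\end{quote}
It has three immediate consequences.
\begin{itemize}
\item[(S1)] If $Z$ separates $e$ and $Z\subseteq Z'\subseteq\an(Z\cup e)$, then $Z'$ separates $e$.
\item[(S2)] If $Z$ separates $e$ and $B\supseteq e$ is ancestral, then $Z\cap B$ separates $e$.
\item[(S3)] An ancestral set $B\supseteq e$ separates $e$ if and only if $e$ is not an edge of $M_B$.
\end{itemize}
The vertices of $e$ are \emph{$p$-adjacent} if $e$ is an edge of $M_{\an(e)}$. This happens exactly when $e$ has no separator.

\begin{definition}
Let $\K_e$ be the set of strong components that have both vertices of $e$ as parents. The \emph{saturation} of a separator $Z$ of $e$ is
\[
\sat_e(Z)=V\setminus\bigcup\{\de(K): K\in\K_e,\ K\not\subseteq\an(Z\cup e)\}.
\]
A set of this form is a \emph{saturated separator} of $e$.
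\end{definition}

Although this definition refers to the unknown graph, the saturation can be found by testing.

\begin{proposition}\label{prop:sat}
Let $Z$ and $Z'$ separate $e$.
\begin{enumerate}
\item[(a)] The set $\sat_e(Z)$ is an ancestral separator of $e$. It contains $\an(Z\cup e)$, and these two sets contain the same members of $\K_e$. Every source of $G^\star-\sat_e(Z)$ belongs to $\K_e$.
\item[(b)] If $Z\subseteq\sat_e(Z')$, then $\sat_e(Z)\subseteq\sat_e(Z')$.
\item[(c)] Given $Z$, one can compute $\sat_e(Z)$ in polynomial time with $O(n^2)$ tests.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:A}. Part (c) repeatedly discards the vertices that depend on both $a$ and $c$. Tests of this kind are used to rule out ancestors in \cite{R96}, and related tests produce ancestral sets of acyclic graphs in \cite{SZU,FZU}.

\begin{definition}
The \emph{canonical preorder} is defined by $u\preceq^\star v$ if every saturated separator, of any pair, that contains $v$ also contains $u$. We write $\cl(S)$ for the down-set generated by $S$ in this preorder.
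\end{definition}

Saturated separators are down-sets of $\preceq^\star$, and down-sets of $\preceq^\star$ are ancestral.

\begin{example}\label{ex:Gn}
The nonempty ancestral sets of $G_n$ are $X$ and $V$. In $H=M_V$, two vertices are adjacent when they differ by $\pm1$ or $\pm2$. The graph $M_X$ is the induced cycle $H[X]$, and the $p$-adjacent pairs are the edges of $H$. For $n=8$ and $e=\{0,4\}$ we have $\K_e=\{Y\}$. The separators $\{2,6\}$ and $V$ have saturations $X$ and $V$. The canonical preorder has two blocks, with $X$ below $Y$.
\end{example}

\begin{lemma}\label{lem:source}
Let $A$ be ancestral, let $K$ be a source of $G^\star-A$, let $a,c\in A$, and let $Z\subseteq A\setminus\{a,c\}$. If $a$ and $c$ are connected in $M_{A\cup K}-Z$ but not in $M_A-Z$, then $K$ has two parents outside $Z$ that are not adjacent in $M_A$.
\end{lemma}

The proof is in Appendix~\ref{app:A}. We can now state the characterization.

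\begin{theorem}\label{thm:char}
Let $Z\subseteq V\setminus\{a,c\}$ and $T=\cl(Z\cup\{a,c\})$. Then $a\ind c\mid Z$ if and only if $a$ and $c$ are disconnected in $M_T-Z$. Consequently, two directed graphs are Markov equivalent if and only if they have the same canonical preorder and the same graphs $M_{\cl(v)}$, $v\in V$.
\end{theorem}

\begin{proof}
Put $A=\an(Z\cup\{a,c\})\subseteq T$. Since $M_A\subseteq M_T$, disconnection in $M_T-Z$ implies independence.

Conversely, assume independence. Choose a maximal ancestral set $A'$ with $A\subseteq A'\subseteq T$ such that $a$ and $c$ are disconnected in $M_{A'}-Z$. If $A'\ne T$, then $T$ contains a source $K$ of $G^\star-A'$. By maximality and Lemma~\ref{lem:source}, $K$ has a pair $e'$ of parents that is not an edge of $M_{A'}$. So $A'$ separates $e'$, and $K\in\K_{e'}$. The down-set $\sat_{e'}(A')$ contains $A$, hence $T$, but it misses $K$. This contradiction shows that $A'=T$.

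We have $M_T=\bigcup_{v\in T}M_{\cl(v)}$, and $d$-separation of sets reduces to that of pairs. Thus $\preceq^\star$ and the graphs $M_{\cl(v)}$ determine all $d$-separations. In turn, the $d$-separations determine $\preceq^\star$ by Proposition~\ref{prop:sat}(c), and the graphs $M_{\cl(v)}$ by (S3).
\end{proof}

\section{Discovering the Markov equivalence class from an ordering}\label{sec:class}

By Theorem~\ref{thm:char}, it is enough to find $\preceq^\star$. We use an ordering to propose separators, and we score it by the sizes of their saturations. In a causal ordering, the first prefix that separates a pair has the smallest possible saturation. The larger saturated separators are then found one strong component at a time.

\subsection{Defining the ordering score}

A \emph{cone} of an ancestral set $A$ is a set $\de(K)$, where $K$ is a source of $G^\star-A$. The next lemma, proved in Appendix~\ref{app:B}, adapts to cyclic graphs a dependence test used in \cite{SZU}.

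\begin{lemma}\label{lem:cone}
Given an ancestral set, its cones can be computed in polynomial time with $O(n^2)$ tests.
\end{lemma}

We use a symbol $\infty$ for failure, with the conventions $|\infty|=n+1$ and $S\subseteq\infty$ for all $S$.

\begin{definition}
A \emph{task} is a triple $t=(e,A,R)$ of one of two kinds. In an \emph{initial} task, $A=\emptyset$ and $R=V$. In a \emph{later} task, $A$ is a saturated separator of $e$ and $R$ is a cone of $A$.

The \emph{candidates} of an ordering $\sigma$ for $t$ are the sets $A\cup(P\cap R)$, where $P$ is a prefix of $\sigma$. For a later task we require $P\cap R\neq\emptyset$. Let $f_\sigma(t)$ be the saturation of the smallest candidate that separates $e$, or $\infty$ if there is none.
\end{definition}

\begin{definition}
For a pair $e$ and a vertex $v$, define $A_j=A_j^\sigma(e,v)$ as follows. Let $A_0=f_\sigma(e,\emptyset,V)$. If $A_j=\infty$ or $v\in A_j$, let $A_{j+1}=A_j$. Otherwise let $A_{j+1}=f_\sigma(e,A_j,R)$, where $R$ is the first cone of $A_j$ containing $v$, in the lexicographic order of subsets of $V$. The \emph{ordering score} is
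\[
\OS(\sigma)=\Bigl(\sum_{e,v}|A_0^\sigma(e,v)|,\ \dots,\ \sum_{e,v}|A_{n-2}^\sigma(e,v)|\Bigr).
\]
Scores are compared lexicographically.
\end{definition}

\begin{theorem}\label{thm:min}
The ordering score can be computed in polynomial time with $O(n^6)$ tests. Every causal ordering minimizes it. If $\sigma$ is any minimizer, then for all $v\in V$,
\begin{equation}\label{eq:cl}
\cl(v)=V\cap\bigcap\{A^\sigma_{n-2}(e,v): e\text{ a pair},\ A^\sigma_{n-2}(e,v)\ne\infty\}.
\end{equation}
Hence $\sigma$ determines the Markov equivalence class. After $O(n^3)$ further tests, every $d$-separation statement of $G^\star$ can be decided in polynomial time without testing.
\end{theorem}

\begin{example}
Take $G^\star=G_8$ and $e=\{2,6\}$. The ordering $(0,1,\dots,7)$ gives $A_0(e,v)=V$. Every ordering that begins with $0,4$ gives $A_0(e,v)=X$, and so does every causal ordering.
\end{example}

We prove the theorem after two propositions, whose proofs are in Appendix~\ref{app:B}. The \emph{anchor} $N_t$ of a task is $e$ if the task is initial, and $K$ if it is a later task with $R=\de(K)$. Put $C_t=A\cup\an(N_t)$, so that $C_t=\an(e)$ or $C_t=A\cup K$, respectively. Define
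\[
f^\star(t)=\begin{cases}\sat_e(C_t)&\text{if $C_t$ separates $e$,}\\ \infty&\text{otherwise.}\end{cases}
\]
We say that $\sigma$ is \emph{causal on} $W$ if $W$ is both a prefix of $\sigma$ and a union of strong components, and $\sigma$ agrees with some causal ordering in its first $|W|$ entries.

\begin{proposition}\label{prop:ideal}
For all $\sigma$ and $t$ we have $f^\star(t)\subseteq f_\sigma(t)$. Equality holds if $\sigma$ is causal on a set containing $N_t$.
\end{proposition}

We say that $\sigma'$ \emph{dominates} $\sigma$ if $f_{\sigma'}(t)\subseteq f_\sigma(t)$ for every task $t$.

\begin{proposition}\label{prop:dom}
If $\sigma'$ dominates $\sigma$, then $\OS(\sigma')\le\OS(\sigma)$. Equality holds only if $A_j^{\sigma'}(e,v)=A_j^\sigma(e,v)$ for all $e$, $v$ and $j\le n-2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
There are $O(n^4)$ sets $A_j(e,v)$. Each costs $O(n^2)$ tests, by Proposition~\ref{prop:sat}(c) and Lemma~\ref{lem:cone}.

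By Proposition~\ref{prop:ideal}, a causal ordering $\tau$ has $f_\tau=f^\star$ and dominates every ordering. By Proposition~\ref{prop:dom}, it is a minimizer, and every minimizer has the same sets $A_j(e,v)$ as $\tau$. So it suffices to prove \eqref{eq:cl} for $\tau$.

Fix $e$ and $v$, and put $C=\an(e\cup\{v\})$. We have $|A_0|\geq 2$, and the sets $A_j$ grow strictly until they contain $v$ or become $\infty$. Hence $A_{n-2}$ is either $\infty$ or a saturated separator containing $v$. This proves the inclusion ``$\subseteq$'' in \eqref{eq:cl}.

For the other inclusion, let $B$ be any saturated separator of $e$ that contains $v$, so that $C\subseteq B$. We claim that $A_j\subseteq B$ for all $j$. The task $t$ that produces $A_0$ has $C_t=\an(e)\subseteq B$. If $A_j\subseteq B$ and $v\notin A_j$, then the next task has $C_t=A_j\cup K$ with $K\subseteq\an(v)$, so again $C_t\subseteq B$. In both cases $C_t$ separates $e$ by (S2), and $f^\star(t)\subseteq B$ by Proposition~\ref{prop:sat}(b). This proves the claim. Intersecting over all $e$ and $B$ gives \eqref{eq:cl}.

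Finally, each $M_{\cl(v)}$ is found with $O(n^2)$ tests by (S3), and Theorem~\ref{thm:char} applies.
\end{proof}

\subsection{Greedy optimization of the ordering score}

\begin{theorem}\label{thm:greedy}
Let $\sigma$ be any ordering and $\tau$ any causal ordering. There is a sequence of at most $\binom n2$ adjacent transpositions from $\sigma$ to $\tau$ along which $\OS$ never increases. In particular, Algorithm~\ref{alg} returns the Markov equivalence class of $G^\star$ from every initial ordering.
\end{theorem}

\begin{algorithm}[ht]
\caption{Greedy ordering search}\label{alg}
\begin{algorithmic}[1]
\Require Access to tests, and an ordering $\sigma$.
\State Explore depth-first the orderings reachable from $\sigma$ by adjacent transpositions that do not increase $\OS$.
\State As soon as an ordering of smaller score is met, replace $\sigma$ by it and go to step 1.
\State If none is met, return the preorder given by \eqref{eq:cl} and the graphs $M_{\cl(v)}$.
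\end{algorithmic}
\end{algorithm}

The theorem rests on the following exchange property.

\begin{lemma}\label{lem:swap}
Let $\sigma$ be causal on $W$, and let $x$ lie in a source $L$ of $G^\star-W$. Suppose that the vertex $w$ immediately before $x$ is not in $W$. Then the ordering $\sigma'$ obtained by exchanging $w$ and $x$ dominates $\sigma$.
\end{lemma}

\begin{proof}
Fix a task $t=(e,A,R)$. Both orderings are causal on $W$, so by Proposition~\ref{prop:ideal} we may assume that $N_t\not\subseteq W$. By Proposition~\ref{prop:sat}(b), it suffices to match each separating candidate of $\sigma$ with a separating candidate of $\sigma'$ that has the same saturation.

The only prefix of $\sigma$ that is not a prefix of $\sigma'$ is the prefix $Q$ ending in $w$. Suppose that $Z=A\cup(Q\cap R)$ is a separating candidate. We match it with $Z'=A\cup((Q\cup\{x\})\cap R)$, which is a candidate of $\sigma'$. If $x\notin R$ or $x\in\an(Z\cup e)$, then $\an(Z'\cup e)=\an(Z\cup e)$, and we are done by (S1).

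For a later task, one of these two cases always occurs. Indeed, if $x\in R=\de(K)$, then $K\subseteq\an(x)\subseteq W\cup L$. Since $K\not\subseteq W$, we get $K=L$. As $Z$ meets $\de(K)$, it follows that $x\in\an(Z)$.

It remains to treat an initial task with $x\notin A':=\an(Q\cup e)$. Since $W\subseteq Q$, the component $L$ is a source of $G^\star-A'$, and $\an(Z'\cup e)=A'\cup L$. The parents of $L$ lie in $W$, while $e\not\subseteq W$. Hence at most one parent of $L$ lies outside $Q\setminus e$. By Lemma~\ref{lem:source}, the vertices of $e$ are disconnected in $M_{A'\cup L}-(Q\setminus e)$, so $Z'$ separates $e$. Moreover $L\notin\K_e$, so the saturation is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
For $i=1,\dots,n$, move $\tau_i$ to the left, one step at a time, until it is in position $i$. This takes at most $\binom n2$ transpositions. While $\tau_i$ is moving, let $L$ be its strong component and let $W$ be the set of vertices that precede $L$ in $\tau$. The current ordering begins with $\tau_1,\dots,\tau_{i-1}$, so Lemma~\ref{lem:swap} applies to each step. By Proposition~\ref{prop:dom}, the score never increases. Since $\tau$ is a minimizer, the algorithm can stop only at a minimizer, and Theorem~\ref{thm:min} applies.
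\end{proof}

The search in \cite{SR} uses the following moves on partially ordered partitions.
\begin{itemize}
\item[(M1)] Add or delete one relation between two blocks, provided that the result is a partial order.
\item[(M2)] Transfer one vertex between two consecutive blocks.
\item[(M3)] Turn one vertex of a block into a new block, directly below or directly above the old one.
\end{itemize}
To score a preorder $\preceq$, consider the orderings in which its blocks are intervals and lower blocks come first. Let $\lambda(\preceq)$ be the lexicographically first of them, and put $\OS(\preceq)=\OS(\lambda(\preceq))$.

\begin{corollary}\label{cor:moves}
From every partially ordered partition, some sequence of moves \textup{(M1)--(M3)} along which $\OS$ never increases ends at a global minimizer of $\OS$.
\end{corollary}

The proof is in Appendix~\ref{app:B}.

\begin{remark}[Running time]
Algorithm~\ref{alg} may visit exponentially many orderings of equal score. This cannot be avoided in general. Even for acyclic graphs, every algorithm needs $2^{\Omega(s)}$ tests, where $s\le n$ is the size of the largest undirected clique of the essential graph \cite{FZU}.
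\end{remark}

For sparse graphs, larger moves remove the need to explore orderings of equal score. For $B\subseteq V$, let $\sigma^B$ list first $B$ and then $V\setminus B$, each in the order given by $\sigma$. This resembles the ``tuck'' of \cite{LAR}. The \emph{$k$-neighbors} of $\sigma$ are the orderings $\sigma^B$ with $B=\sat_e(A\cup S)$. Here $(e,A,R)$ is a task that occurs in the computation of $\OS(\sigma)$, and $S\subseteq R$ is a set of at most $k$ vertices such that $A\cup S$ separates $e$.

\begin{theorem}\label{thm:steep}
Suppose that each vertex of $G^\star$ is $p$-adjacent to at most $k$ others. Then every ordering that does not minimize $\OS$ has a $k$-neighbor of strictly smaller score. Repeatedly passing to a $k$-neighbor of least score reaches a minimizer in at most $n^5$ steps, and in total time $n^{k+O(1)}$.
\end{theorem}

The proof is in Appendix~\ref{app:B}. CCD is also polynomial on sparse graphs \cite{R96}. The point of Theorem~\ref{thm:steep} is that strict descent on a score achieves this.

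\subsection{Greedy optimization of the graphical score}

We recall the graphical score of a preorder $\preceq$ from \cite[Section 3.1]{SR}. Let $E^{(1)}$ be the graph whose edges are the pairs $e$ that $\dn e$ does not separate. A \emph{triple} is an induced path $(a,b,c)$ in $E^{(1)}$.
\begin{itemize}
\item $E^{(2)}$ consists of the triples with $b\in\dn\{a,c\}$.
\item $E^{(3)}$ consists of the triples for which $\dn\{a,b,c\}$ does not separate $\{a,c\}$. A triple in neither $E^{(2)}$ nor $E^{(3)}$ is \emph{imperfect}.
\item $E^{(4)}$ consists of the pairs of imperfect triples $(a,b,c)$, $(a,b',c)$ with $b\preceq b'$.
\item $D^{(t)}$, for $1\le t\le n-2$, consists of the induced paths $(a_0,\dots,a_{t+1})$ in $E^{(1)}$ whose inner vertices lie in one block, with $a_1\notin\dn\{a_0,a_{t+1}\}$.
\item $E^{(6)}$ consists of the pairs formed by a path $(a_0,\dots,a_{t+1})$ in some $D^{(t)}$ and an imperfect triple $(a_0,b,a_{t+1})$ with $a_1\preceq b$.
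\end{itemize}
The score, compared lexicographically, is
\[
\GS(\preceq)=\bigl(|E^{(1)}|,|E^{(2)}|,|E^{(3)}|,|E^{(4)}|,-|D^{(2)}|,\dots,-|D^{(n-2)}|,|E^{(6)}|\bigr).
\]
The ancestor preorder minimizes $\GS$, by \cite[Propositions 3.7--3.18]{SR}. Using this, we prove in Appendix~\ref{app:B} that Algorithm~\ref{alg} solves the optimization problem of \cite{SR}.

\begin{proposition}\label{prop:GS}
The canonical preorder is a global minimizer of $\GS$.
\end{proposition}

Conjecture 3.22 of \cite{SR} is the statement of Corollary~\ref{cor:moves} with $\GS$ in place of $\OS$. It is false.

\begin{theorem}\label{thm:false}
Let $n\ge8$ be even.
\begin{enumerate}
\item[(a)] For $G^\star=G_n$, no sequence of moves \textup{(M1)--(M3)} along which $\GS$ never increases leads from the one-block partition to a minimizer of $\GS$.
\item[(b)] Replace \textup{(M1)--(M3)} by any set of moves that does not depend on $G^\star$ and offers at most $2^n/(3n^6)$ moves from each partition. Then the same conclusion holds for some relabeling of $G_n$.
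\end{enumerate}
\end{theorem}

Let $H$ be the graph of Example~\ref{ex:Gn}. Its edges have no separators, so $E^{(1)}\supseteq H$ for every preorder. Call a preorder \emph{tight} if $E^{(1)}=H$. The one-block partition and the ancestor preorder are tight.

Since $n\geq8$, the neighbors $i-2,i-1,i+1,i+2$ of a vertex $i$ induce a path in $H$. So every clique of $H$ lies within three consecutive residues, and deleting a clique leaves $H$ connected.

\begin{lemma}\label{lem:types}
Every tight preorder for $G_n$ is of one of the following types:
\begin{itemize}
\item[\textup{(I)}] every down-set other than $V$ is a clique of $H$;
\item[\textup{(II)}] $X=\dn\{a,c\}$ for some vertices $a$ and $c$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a down-set $L\ne V$ is not a clique. Let $U$ be a connected component of $H-L$, and let $N\subseteq L$ be its set of neighbors. If $N$ were a clique, then $H-N$ would be connected, which forces $U=V\setminus N$ and $L=N$. So $N$ contains non-adjacent vertices $a$ and $c$.

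By tightness, $T=\dn\{a,c\}\subseteq L$ separates $\{a,c\}$. But $H$ contains a path from $a$ to $c$ with all inner vertices in $U$. Hence $\an(T)\ne V$, that is, $T\subseteq X$.

Suppose that $T\ne X$. Take a maximal arc of the cycle $H[X]$ that avoids $T$, and let $a',c'\in T$ be the vertices bounding it. If they were equal or adjacent, we would have $T=\{a',c'\}$, and $T$ would be a clique. So they are distinct and non-adjacent. The arc shows that $\dn\{a',c'\}\subseteq T$ does not separate them, contradicting tightness. Thus $T=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
We first show that no tight preorder of type (I) is a minimizer. In such a preorder, $\dn\{a,c\}=V$ whenever $a$ and $c$ are non-adjacent. So every triple lies in $E^{(2)}$, and $E^{(3)}$, $E^{(4)}$ and $D^{(2)}$ are empty. For the ancestor preorder, too, every triple lies in $E^{(2)}$, because two even vertices with a common odd neighbor are adjacent. Its sets $E^{(3)}$ and $E^{(4)}$ are therefore empty as well. However, its set $D^{(2)}$ contains $(0,1,3,4)$. So it has a strictly smaller score.

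Now consider a sequence of moves from the one-block partition along which $\GS$ never increases. All its terms are tight, and the first is of type (I). By Lemma~\ref{lem:types}, it suffices to show that no move leads from type (I) to type (II).

In a preorder of type (I), the complement of a maximal block $B$ is a clique. So $B$ omits at most three vertices, and at most two of each parity. Also $\dn B=V$, since $B$ is not a clique.

(a) The block $B$ has at least two even and two odd vertices, and a move removes at most one vertex from it. After the move, some block still meets both $X$ and $Y$. Then $X$ is not a down-set, so the new preorder is not of type (II).

(b) Let $\mathcal T$ be the set of preorders with a greatest block that omits at most three vertices. It contains the preorders of type (I) for every labeling. There are $4$ preorders on two points and $29$ on three, so
\[
|\mathcal T|\le 1+n+4\tbinom n2+29\tbinom n3\le5n^3 .
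\]
Consider all sets of the form $\dn\{a,c\}$, $a\neq c$, in all preorders that are one move away from $\mathcal T$. Their number is at most
\[
5n^3\cdot\frac{2^n}{3n^6}\cdot\binom n2<\frac{2^n}{n+1}\le\binom n{n/2}.
\]
Hence some set of $n/2$ vertices is not among them. Relabel $G_n$ so that this set is $X$.
\end{proof}

\begin{example}
For $G_8$, every partition that the search of \cite{SR} can reach from the one-block partition has the same sets $E^{(i)}$ and $D^{(t)}$. They describe the class of the strongly connected graph with edges $i\to i+1$ and $i\to i+2$ for all $i$. That graph lacks the statement $0\ind4\mid\{2,6\}$ of $G_8$, so the search returns the wrong class.
\end{example}

\section{Hardness of discovering a Markov equivalent directed graph}\label{sec:graph}

The second step of \cite{SR} builds a graph in the class by means of a \emph{strong component recovery} (SCCR) algorithm \cite[Definition 4.3]{SR}. Such an algorithm must decide, in particular, whether a given undirected graph is the $p$-adjacency graph of a strongly connected directed graph. In a strongly connected graph, the $p$-adjacent pairs are the edges of $M_V$, and $d$-separation is ordinary separation in $M_V$.

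\begin{theorem}\label{thm:hard}
It is NP-complete to decide whether an undirected graph is the moral graph of a strongly connected directed graph. Moreover, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm with access to tests outputs a graph Markov equivalent to $G^\star$, even if $G^\star$ is promised to be strongly connected.
\end{theorem}

Verma and Pearl \cite{VP} proved that recognizing moral graphs of acyclic graphs is NP-complete. Our reduction is different. It counts cliques, as in the theory of competition graphs \cite{DB}.

\begin{proof}
Membership in NP is clear. It is NP-complete to decide whether the edges of a graph $H_0$ can be covered by $k$ cliques \cite{KSW}. Let $H_0$ have vertices $v_1,\dots,v_m$, where $m\ge2$ and $1\le k\le\binom m2$. Form $H_1$ by adding new vertices $s_i,t_i$ and the cycle
\[
v_1,s_1,t_1,v_2,\dots,v_m,s_m,t_m,v_1 .
\]
None of the $3m$ edges of this cycle lies in a triangle of $H_1$. Form $H_2$ by adding vertices $u_1,\dots,u_k$ that are adjacent to all other vertices.

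Suppose that $H_2$ is the moral graph of some directed graph. The $3m+k$ families of that graph are cliques covering the edges of $H_2$. A family containing an edge of the cycle contains no other edge of $H_1$. So at most $k$ families cover all edges of $H_0$.

Conversely, suppose that nonempty cliques $Q_1,\dots,Q_k$ cover the edges of $H_0$. Orient the cycle cyclically, draw edges from each $u_i$ to all other vertices, and draw edges from the vertices of $Q_i$ to $u_i$. This graph is strongly connected. Its families are the unions of $\{u_1,\dots,u_k\}$ with an edge of the cycle or with some $Q_i$, so its moral graph is $H_2$. This proves the first claim.

For the second claim, run the supposed algorithm up to its time bound, answering tests by separation in $H_2$. Accept if the output has moral graph $H_2$. If a cover exists, the answers are those of a strongly connected graph with moral graph $H_2$. Markov equivalent graphs have the same moral graph by (S3), so we accept. If no cover exists, no directed graph has moral graph $H_2$, and we reject.
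\end{proof}

\section{Discussion}\label{sec:disc}

Greedy search can learn the Markov equivalence class of any directed graph, but not with the graphical score and a small fixed set of moves. The graphical score penalizes a lower block that contains too large a proper part of a cycle. The ordering score lets a cycle move forward one vertex at a time, since a longer prefix keeps the separations already found.

Several questions remain open. Our results assume correct tests, and we have neither analyzed finite samples nor run simulations. The bound of $O(n^6)$ tests per evaluation is larger than the number of tests that the graphical score needs, and we have not tried to optimize it. For acyclic graphs, $n^{O(s)}$ tests suffice, where $s$ is the largest undirected clique size of the essential graph \cite{FZU}. It would be interesting to replace the degree in Theorem~\ref{thm:steep} by a cyclic analogue of $s$.

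Finally, we have not settled \cite[Conjecture 4.9]{SR}, which says that a particular randomized SCCR algorithm succeeds if it is allowed enough attempts. Each attempt takes polynomial time, so Theorem~\ref{thm:hard} shows that polynomially many attempts cannot suffice unless $\mathrm{NP}=\mathrm{RP}$.

\appendix
\section{Proofs for Section~\ref{sec:char}}\label{app:A}

\begin{proof}[Proof of Proposition~\ref{prop:sat}]
Write $e=\{a,c\}$ and $A=\an(Z\cup e)$.

(a) The complement of $\sat_e(Z)$ is closed under descendants, and it misses $A$ because $A$ is ancestral. The members of $\K_e$ outside $A$ are removed by definition. A source of $G^\star-\sat_e(Z)$ descends from a removed member of $\K_e$, and so equals it.

To see that $\sat_e(Z)$ separates $e$, suppose that $e\subseteq\fa(d)$. Then $d\notin A$, since $Z$ separates $e$. So the strong component of $d$ is a member of $\K_e$ outside $A$, and $d\notin\sat_e(Z)$. Now apply (S3).

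(b) We have $A\subseteq\sat_e(Z')$. By (a), every member of $\K_e$ inside $A$ lies in $\an(Z'\cup e)$.

(c) With $O(n)$ tests we can compute
\[
D(Z)=\{v\notin Z\cup e:\ v\dep a\mid Z\setminus e\ \text{ and }\ v\dep c\mid Z\setminus e\}.
\]
This set has three properties.
\begin{itemize}
\item It misses $A$. Otherwise two connecting paths would combine into a path from $a$ to $c$ in $M_A$ with no inner vertex in $Z$.
\item It is closed under taking children. If $v\in D(Z)$ and $v\to w$, then $w\notin A$, and both connecting paths extend to $w$.
\item It contains each $K\in\K_e$ outside $A$. Indeed, $a$ and $c$ reach every vertex of $K$ by directed paths through $K$.
\end{itemize}
Hence $Z_1=V\setminus D(Z)$ is ancestral and $A\subseteq Z_1\subseteq\sat_e(Z)$. By (S2) and (b), $Z_1$ separates $e$ and has the same saturation as $Z$. Iterating this map at most $n$ times gives an ancestral separator $Z_*\supseteq e$ with $\sat_e(Z_*)=\sat_e(Z)$ and $D(Z_*)=V\setminus Z_*$.

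Let $K$ be a source of $G^\star-Z_*$, and let $v\in K$. As $v\in D(Z_*)$, there is a path from $v$ to $a$ in $M_{Z_*\cup K}$ that avoids $Z_*\setminus e$. If its last edge were in $M_{Z_*}$, that edge would be $e$, contrary to (S3). So it comes from the family of a vertex of $K$, and $a$ is a parent of $K$. The same holds for $c$, so $K\in\K_e$. Every vertex outside $Z_*$ descends from such a $K$, and therefore $Z_*=\sat_e(Z_*)=\sat_e(Z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:source}]
Take a path from $a$ to $c$ in $M_{A\cup K}-Z$. Each of its edges that is not in $M_A$ comes from the family of a vertex of $K$. So every maximal run of such edges begins and ends at parents of $K$ outside $Z$. If all these parents were adjacent in $M_A$, we could replace each run by an edge and obtain a path in $M_A-Z$.
\end{proof}

\section{Proofs for Section~\ref{sec:class}}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
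Let $A$ be ancestral and let $u,w\notin A$ be distinct. In $M_{\an(A\cup\{u,w\})}-A$, the sets $\an(u)\setminus A$ and $\an(w)\setminus A$ are connected, and every edge lies within one of them. So $u\dep w\mid A$ if and only if $u$ and $w$ have a common ancestor outside $A$. Hence
\[
Y_u=\{u\}\cup\{w\notin A\cup\{u\}: u\dep w\mid A\}
\]
is the union of the cones that contain $u$. If $u$ lies in a source $K$, then $Y_u=\de(K)$. Distinct cones are incomparable, so the cones are exactly the minimal sets among the $Y_u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ideal}]
Every candidate $Z$ satisfies $C_t\subseteq\an(Z\cup e)$. If $Z$ separates $e$, then so does $C_t$, by (S1) and (S2), and $\sat_e(C_t)\subseteq\sat_e(Z)$. This proves the inclusion.

Now let $\sigma$ be causal on $W\supseteq N_t$. We may assume that $C_t$ separates $e$. By Proposition~\ref{prop:sat}(b), it suffices to find a separating candidate inside $\sat_e(C_t)$. Let $P\subseteq W$ be the shortest prefix that contains $N_t$ and is a union of strong components.

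For a later task, $P\cap R=K$, so $C_t$ itself is a candidate. For an initial task, $P$ is ancestral. It contains no member of $\K_e$, since these come after the strong components of both vertices of $e$. So $e\subseteq P\subseteq\sat_e(C_t)$, and $P$ separates $e$ by (S2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
If all the sets $A_j(e,v)$ agree, so do the scores. Otherwise, let $j$ be the first level at which some of them differ. Both orderings pose the same tasks at level $j$. Hence $A_j^{\sigma'}(e,v)\subseteq A_j^\sigma(e,v)$ for all $e$ and $v$, with at least one strict inclusion. The scores agree before level $j$, and that of $\sigma'$ is smaller at level $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moves}]
Let $\sigma=\lambda(\preceq)$. While there are incomparable blocks, choose two that are as far apart in $\sigma$ as possible, and relate them as in $\sigma$. The choice preserves transitivity, so this is a move (M1). Once the blocks form a chain, use (M3) to split off first vertices of blocks, until we reach the chain of singletons $\sigma$. Each of these moves shrinks the set of admissible orderings and keeps $\sigma$ in it. So $\lambda$ does not change.

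An adjacent transposition in a chain of singletons consists of two moves (M1): delete the relation between the two vertices, then add its reverse. The intermediate preorder admits only the orderings before and after the transposition. The claim now follows from Theorem~\ref{thm:greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steep}]
\emph{Step 1: if $B$ is ancestral, then $\sigma^B$ dominates $\sigma$.} Let $Z=A\cup(P\cap R)$ be a separating candidate of $\sigma$ for a task $(e,A,R)$. We find a separating candidate of $\sigma^B$ whose saturation lies in $\sat_e(Z)$. Note that $P\cap B$ and $P\cup B$ are prefixes of $\sigma^B$.

For an initial task with $e\subseteq B$, take $P\cap B$ and use (S2).

For an initial task with $e\not\subseteq B$, take $P\cup B$. Suppose that a path in $M_{\an(P\cup e)\cup B}$ joins the vertices of $e$ and has no inner vertex in $P\cup B$. Each of its edges has an end outside $B$, and so comes from the family of a vertex outside $B$. The path therefore lies in $M_{\an(P\cup e)}$, which is impossible. So $P\cup B$ separates $e$. Its saturation is that of $P$, because $B$ contains no member of $\K_e$.

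For a later task, write $R=\de(K)$, where $K\in\K_e$ by Proposition~\ref{prop:sat}(a). If $K\cap B=\emptyset$, then $R\cap B=\emptyset$, and the candidates are unchanged. If $K\subseteq B$, take $Z\cap(A\cup B)=A\cup(P\cap B\cap R)$, which separates $e$ by (S2). It is a candidate because $P$ meets $K$. Otherwise a path through $K\subseteq\an(Z)$ would join the vertices of $e$ and have no inner vertex in $Z$.

\emph{Step 2: if $B=f^\star(t)\ne\infty$, then $f_{\sigma^B}(t)=B$.} By Proposition~\ref{prop:ideal}, it suffices to show that $B$ is a candidate of $\sigma^B$. This is clear for an initial task. For a later task, each vertex of $B\setminus A$ descends from a source of $G^\star-A$ that lies in $B$. That source belongs to $\K_e$, so it lies in $C_t=A\cup K$ and equals $K$. Thus $B=A\cup(B\cap R)$.

\emph{Step 3: this set $B$ equals $\sat_e(A\cup S)$ for some $S\subseteq R$ with $|S|\le k$.} Write $e=\{a,c\}$, with the names chosen so that $a\in\an(c)$ implies $c\in\an(a)$. Let $S$ be the set of neighbors of $a$ in $M_{C_t}$ that lie outside $A$. Then $\an(A\cup S\cup e)=C_t$, where for a later task we use that $a$ is a parent of $K$. By (S3), $c$ is not a neighbor of $a$. So $A\cup S$ separates $e$, and its saturation is $B$.

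Let $u\in S$, say $a,u\in\fa(d)$ with $d\in C_t$. For an initial task, $d\in\de(a)\cap\an(e)$, so $d\in\an(a)$ by the choice of $a$. For a later task, $u\in K$ forces $d\in K\subseteq\an(u)$. In both cases $u$ is $p$-adjacent to $a$. Hence $|S|\le k$.

\emph{Conclusion.} Suppose that $\sigma$ is not a minimizer. Let $j$ be the first level at which its sets $A_j(e,v)$ differ from those of a causal ordering. This is also the first level at which its score is not optimal. Some task $t$ posed at level $j$ has $B=f^\star(t)\subsetneq f_\sigma(t)$. By Step 3, $\sigma^B$ is a $k$-neighbor of $\sigma$.

By Step 1 and Proposition~\ref{prop:ideal}, $f^\star\subseteq f_{\sigma^B}\subseteq f_\sigma$ on all tasks. So $\sigma^B$ has the same sets as $\sigma$ before level $j$, and by Step 2 it has a smaller sum at level $j$. A $k$-neighbor of least score therefore keeps the coordinates before level $j$ optimal and lowers the one at level $j$.

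There are $n-1$ coordinates, each an integer between $0$ and $\binom n2n(n+1)\le n^4$. So there are at most $n^5$ steps. Each step scores $O(n^{k+4})$ neighbors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:GS}]
We compare $\preceq^\star$ with the ancestor preorder $\le$. Let $T\supseteq e$. If $\an(T)$ separates $e$, then $\an(T)\subseteq\cl(T)\subseteq\sat_e(\an(T))$. Together with (S2) and Proposition~\ref{prop:sat}(a), this gives:
\begin{itemize}
\item[($*$)] $\cl(T)$ separates $e$ if and only if $\an(T)$ does, and in that case they contain the same members of $\K_e$.
\end{itemize}
So the two preorders have the same $E^{(1)}$, namely the $p$-adjacency graph, and the same $E^{(3)}$.

Take a path in $D^{(t)}(\le)$ with ends $e=\{a_0,a_{t+1}\}$ and inner vertices in the strong component $K$. We have $a_0,a_1\in\fa(d)$ for some $d\in\an(\{a_0,a_1\})$. Since $d\in\de(a_1)$ and $a_1\notin\an(a_0)$, we get $d\in K$. So $a_0$ is a parent of $K$, and by symmetry $K\in\K_e$. By ($*$), $a_1\notin\cl(e)$. This shows that $D^{(t)}(\le)\subseteq D^{(t)}(\preceq^\star)$. For $t=1$ the reverse inclusion holds because $\an(e)\subseteq\cl(e)$. Hence the two preorders have the same $E^{(2)}$ and the same imperfect triples.

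For such a path and an imperfect triple $(a_0,b,a_{t+1})$, apply ($*$) with $T=e\cup\{b\}$. It shows that $a_1\preceq^\star b$ if and only if $a_1\le b$. The case $t=1$ shows that the sets $E^{(4)}$ agree.

The first four coordinates of $\GS$ are now equal. Since $\le$ is a minimizer, the inclusions $D^{(t)}(\le)\subseteq D^{(t)}(\preceq^\star)$ must be equalities for $t=2,3,\dots$ in turn. By the previous paragraph, the sets $E^{(6)}$ then agree as well.
\end{proof}

\end{document}
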